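\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\restr}{\upharpoonright}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\third}{\tfrac13}

\title{Computing a halting probability plus one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The halting probabilities of universal prefix-free machines, known as omega numbers, all compute
one another. Barmpalias and Lewis-Pye determined how many oracle bits this takes. For each
$\epsilon>1$, the first $n+\epsilon\log n$ bits of one omega number suffice for the first $n$ bits
of any other, while for $\epsilon=1$ every omega number fails to compute some other within this bound.

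We give a short proof of this theorem. The omega number which $\Omega$ fails to compute can always
be taken to be $\Omega+\frac13$ modulo 1, and the reason is that a certain family of intervals is
pairwise disjoint. The same proof shows that, for an arbitrary computable $g$, omega numbers compute
one another with oracle use $n+g(n)$ exactly when $\sum_n 2^{-g(n)}$ converges.
\end{abstract}

\section{Introduction}
Suppose that the program of a universal prefix-free machine is supplied bit by bit, by tossing a
fair coin. The probability $\Omega$ that the machine halts is called an \emph{omega number}.
Chaitin \cite{Ch75} introduced these numbers and proved that they are \ml random. They are also
left-c.e., that is, limits of computable nondecreasing sequences of rationals. Through the work of
Solovay, of Calude, Hertling, Khoussainov and Wang \cite{CHKW}, and of Ku\v{c}era and Slaman
\cite{KS}, we know that these two properties characterise them.

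How much $\Omega$ depends on the machine is a matter of how finely one compares. Calude and Nies
\cite{CN} noted that any two omega numbers compute each other with a computable bound on the oracle
use. Yet Figueira, Stephan and Wu \cite{FSW} found omega numbers of incomparable truth-table degrees,
and Stephan (see \cite[Section 6]{BDG}) showed that oracle use $n+O(1)$ is not always enough.
The excess of the use over $n$ is measured as follows.

\begin{defi}[Redundancy]\label{def:red}
A real $X$ computes a real $Y$ with redundancy $g$ if some machine with oracle $X$ writes the bits
of $Y$ in order and, for each $n$, produces the first $n$ of them without querying $X$ beyond position
$\lfloor n+g(n)\rfloor$.
\end{defi}

Our purpose is to give a simple proof of the following result. Logarithms are in base 2.

\begin{thm}[Barmpalias and Lewis-Pye \cite{BL}]\label{thm:main}
Let $\Omega$ be an omega number. For each real $\epsilon>1$, $\Omega$ computes every omega number
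with redundancy $\epsilon\log n$. There is an omega number which $\Omega$ does not compute with
redundancy $\log n$.
\end{thm}

The first assertion has a brief proof in \cite{BL}, which we only rephrase. The difficulty lies in
the second. In \cite{BL} one constructs a sequence of positions $(t_i)$ subject to a spacing
condition and two series conditions, and adds to $\Omega$ a sparse computable real built from
$(t_i)$ and from a constant that depends on $\Omega$. Both Borel--Cantelli lemmas are used to control
the carries in this sum, and a case analysis of the carries leads to a martingale that succeeds on
$\Omega$. A different approach is due to Barmpalias, Fang and Lewis-Pye \cite{BFL}. Extending a
theorem of Yu and Ding \cite{YD}, they show that if $g$ is computable and nondecreasing and
$\sum_n 2^{-g(n)}=\infty$, then there are two left-c.e.\ reals such that no left-c.e.\ real computes
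both with redundancy $g$. That statement does not provide witnesses which are omega numbers.

We keep from \cite{BL} the idea of adding a computable number to $\Omega$ and exploiting long carries.
The number we add is $\frac13$. It is a familiar fact of computable analysis that such simple
operations on binary or decimal expansions can require unbounded look-ahead (see \cite{We}).
Our contribution is a direct way of turning this into a test for randomness. If a reduction commits
itself to one side of a dyadic rational without having read enough to know, then it is wrong on an
interval on the other side. These intervals are disjoint, since a wrong output has only one
\emph{first} wrong bit, and so their total length is at most 1. No sequence of positions, control of
carries or martingale is needed.

Section \ref{sec:prelim} collects the background and proves a classical fact about runs of zeros.
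Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:general} we note that
the proof also gives the general characterisation asked for at the end of \cite{BL}.

\section{Preliminaries}\label{sec:prelim}
We identify a real $X\in[0,1)$ with its binary expansion, using the one that ends in zeros if there
are two. Bits are numbered from 1, and $X\restr_n$ is the string of the first $n$ bits. We write
$[\sigma]$ for the interval of reals that begin with the string $\sigma$, and $\mu$ for Lebesgue
measure. The reals $X+\frac13$ and $X-\frac13$ are taken modulo 1. The letters $g$ and $k$ denote
functions from the positive integers to the nonnegative integers. For computable $g$, Definition
\ref{def:red} amounts to saying that $Y\restr_n$ can be computed, uniformly in $n$, from
$X\restr_{n+g(n)}$.\footnote{This is immediate for nondecreasing $g$, which is all that
Theorem \ref{thm:main} requires. In general, to write the $i$th bit of $Y$, compute $Y\restr_n$ for
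an $n\geq i$ that minimises $n+g(n)$. Such an $n$ can be found because $n+g(n)\geq n$.}

Random means \ml random. We use the following standard facts, for which see
\cite[Chapters 6, 7 and 9]{DH}.
\begin{itemize}
\item A \emph{Solovay test} is a c.e.\ set of strings $\sigma$ whose weight
$\sum_\sigma 2^{-|\sigma|}$ is finite. A real is random if and only if it has only finitely many
prefixes in each Solovay test.
\item A random real belongs to no null $\Pi^0_1$ class.
\item The omega numbers are exactly the random left-c.e.\ reals in $(0,1)$ \cite{Ch75,CHKW,KS}.
\end{itemize}
A translate of $[\sigma]$ by $\frac13$ or $-\frac13$ is covered by two dyadic intervals of the same
length, which can be found effectively. Hence $X+\frac13$ is random whenever $X$ is. Since rational
translates of left-c.e.\ reals are left-c.e.,
\begin{equation}\label{eq:shift}
\text{if $\Omega$ is an omega number, then so is $\Omega+\third$.}
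\end{equation}

We also need to know that random reals contain long runs of zeros. Results of this kind are classical
for coin tossing \cite{Fe}, and Chaitin \cite{Ch87} gave versions for $\Omega$. The proof below is the
usual decomposition according to the last occurrence of an event, as in the recurrence criterion for
Markov chains.

\begin{lem}[Long runs]\label{lem:runs}
Let $k$ be computable with $\sum_n 2^{-k(n)}=\infty$, and let $Y$ be random. Then for infinitely many
$n$, the bits of $Y$ at positions $n,\dots,n+k(n)$ form the string $10^{k(n)}$.
\end{lem}
\begin{proof}
Let $E_n$ be the event that these bits form $10^{k(n)}$, and let $P_N$ be the event that $E_m$ fails
for all $m>N$. Each $P_N$ is a $\Pi^0_1$ class, so it suffices to show that it is null.
For $n\geq N$ let $F_n=E_n\cap P_{n+k(n)}$. The two events in this intersection depend on disjoint
sets of bits, and the second contains $P_N$, so $\mu(F_n)\geq 2^{-k(n)-1}\mu(P_N)$. On $F_n$, the last
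$m$ for which $E_m$ holds is $n$, because the zeros rule out $n<m\leq n+k(n)$. So the $F_n$ are
pairwise disjoint, and
\[
\mu(P_N)\cdot\sum_{n\geq N}2^{-k(n)-1}\leq 1.
\]
The series diverges, so $\mu(P_N)=0$.
\end{proof}

\section{Bounds on the oracle use in computations between omega numbers}
Throughout this section $g$ is computable and $u(n)=n+g(n)$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We begin with the positive half, where the argument is that of \cite{BL}.

\begin{lem}[Convergent case]\label{lem:upper}
If $\sum_n 2^{-g(n)}<\infty$, then each omega number $\Omega$ computes each left-c.e.\ real $\alpha$
with redundancy $g$.
\end{lem}
\begin{proof}
We may assume that $\alpha$ is irrational. Let $(\alpha_s)$ and $(\Omega_s)$ be computable
nondecreasing sequences of rationals in $[0,1)$ with limits $\alpha$ and $\Omega$. For each nonempty
string $\tau$, at the first stage $s$ (if any) at which $\tau$ is a prefix of $\alpha_s$, enumerate
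$\Omega_s\restr_{u(|\tau|)}$. The enumerated strings have weight at most
$\sum_n 2^n2^{-u(n)}<\infty$, so they form a Solovay test. Hence, for all large $n$, the approximation
to $\Omega\restr_{u(n)}$ is still wrong at the first stage at which the approximation to
$\alpha\restr_n$ is right. By monotonicity, each approximation stays right once it is right.
So given $\Omega\restr_{u(n)}$ we can find $t$ with $\Omega_t\restr_{u(n)}=\Omega\restr_{u(n)}$
and output $\alpha_t\restr_n$. This is correct for all but finitely many $n$, and those are handled
by a table.
\end{proof}

The negative half has nothing to do with approximations, and holds for all random reals.

\begin{lem}[Divergent case]\label{lem:lower}
If $\sum_n 2^{-g(n)}=\infty$ and $X$ is random, then $X$ does not compute $X+\frac13$ with
redundancy $g$.
\end{lem}
\begin{proof}
Suppose that a machine $\Phi$ computes the random real $Y=X+\frac13$ from $X$ with redundancy $g$.
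For each string $\tau=\rho1$, of length $n$ say, consider the two intervals of length $2^{-u(n)-2}$
immediately to the left and to the right of the number $0.\tau$:
\[
L_\tau=\big[\rho\,0\,1^{g(n)+2}\big]
\qquad\text{and}\qquad
R_\tau=\big[\rho\,1\,0^{g(n)+2}\big].
\]
The number $2^{u(n)}\big(0.\tau-\frac13\big)$ has fractional part $\frac13$ or $\frac23$, so moving
it by at most $\frac14$ does not change its integer part. Therefore
\begin{equation}\label{eq:same}
\text{the reals $Z-\third$, for $Z\in L_\tau\cup R_\tau$, all have the same first $u(n)$ bits.}
\end{equation}
Call this string of bits $\sigma_\tau$; it is computable from $\tau$. Let $S$ be the c.e.\ set of those
$\tau$, ending in 1, such that the output of $\Phi$ on the finite oracle $\sigma_\tau$ begins
with $\tau$.

If $\tau=\rho1\in S$ and $Z\in L_\tau$, then $Z$ begins with $\rho0$, while by \eqref{eq:same} the
output of $\Phi$ on oracle $Z-\frac13$ begins with $\rho1$. So $\tau$ is the shortest prefix of this
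output which is not a prefix of $Z$. In particular $Z$ determines $\tau$. Thus the intervals $L_\tau$
with $\tau\in S$ are pairwise disjoint, and
\[
\sum_{\tau\in S}\mu(R_\tau)=\sum_{\tau\in S}\mu(L_\tau)\leq 1.
\]
Hence the strings which define the intervals $R_\tau$, $\tau\in S$, form a Solovay test.

By Lemma \ref{lem:runs} with $k=g+2$, we have $Y\in R_\tau$ for infinitely many $\tau$. For each
of them, $\tau=Y\restr_{|\tau|}$, and $\sigma_\tau=X\restr_{u(|\tau|)}$ by \eqref{eq:same}. So
$\tau\in S$ by the choice of $\Phi$. Thus $Y$ has infinitely many prefixes in the test, which is a
contradiction.
\end{proof}

Theorem \ref{thm:main} now follows. Given $\epsilon>1$, choose a rational $r$ with
$1<r\leq\epsilon$ and apply Lemma \ref{lem:upper} to the computable function
$g(n)=\lfloor r\log n\rfloor$, for which $2^{-g(n)}\leq 2n^{-r}$. For the second assertion, apply
Lemma \ref{lem:lower} to $X=\Omega$ and $g(n)=\lfloor\log n\rfloor$, for which $2^{-g(n)}\geq 1/n$.
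By \eqref{eq:shift}, $\Omega+\frac13$ is the required omega number. \qed

\subsection{Arbitrary computable bounds on the oracle use}\label{sec:general}
Barmpalias and Lewis-Pye \cite{BL} asked whether the convergence of $\sum_n2^{-g(n)}$ characterises
the redundancies that suffice between omega numbers. They also showed that for some nondecreasing $g$
with divergent sum, the sequence of positions needed in their proof does not exist. The lemmas above
are free of this restriction, and do not even assume that $g$ is monotone.

\begin{thm}\label{thm:general}
For each computable $g$ and each omega number $\Omega$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sum_n 2^{-g(n)}<\infty$;
\item[(b)] $\Omega$ computes every left-c.e.\ real with redundancy $g$;
\item[(c)] $\Omega$ computes every omega number with redundancy $g$;
\item[(d)] $\Omega$ computes $\Omega+\frac13$ with redundancy $g$.
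\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:upper} shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (d)
by \eqref{eq:shift}. Lemma \ref{lem:lower} shows that (d) implies (a).
\end{proof}

For nondecreasing $g$, the equivalence of (a) and (b) is due to Barmpalias, Fang and
Lewis-Pye \cite{BFL}.

\section{Concluding remarks}
By Theorem \ref{thm:general}, a computable redundancy which allows $\Omega$ to compute
$\Omega+\frac13$ already allows it to compute every left-c.e.\ real. Any other non-dyadic rational
$p/q$ could replace $\frac13$: in the proof of Lemma \ref{lem:lower} one uses $g+c$ in place of $g+2$,
where $2^c>q$. Our argument does rely on the randomness of the oracle, so it does not give the theorem
of \cite{BFL} on pairs of left-c.e.\ reals, which concerns all left-c.e.\ oracles at once.

\begin{thebibliography}{99}

\bibitem{BDG}
G.~Barmpalias, R.~Downey and N.~Greenberg.
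Working with strong reducibilities above totally $\omega$-c.e.\ and array computable degrees.
\emph{Trans. Amer. Math. Soc.} 362 (2010), 777--813.

\bibitem{BFL}
G.~Barmpalias, N.~Fang and A.~Lewis-Pye.
Optimal asymptotic bounds on the oracle use in computations from Chaitin's Omega.
\emph{J. Comput. System Sci.} 82 (2016), 1283--1299. arXiv:1602.03208.

\bibitem{BL}
G.~Barmpalias and A.~Lewis-Pye.
Computing halting probabilities from other halting probabilities.
\emph{Theoret. Comput. Sci.} 660 (2017), 16--22. arXiv:1602.06395.

\bibitem{CHKW}
C.~Calude, P.~Hertling, B.~Khoussainov and Y.~Wang.
Recursively enumerable reals and Chaitin $\Omega$ numbers.
\emph{Theoret. Comput. Sci.} 255 (2001), 125--149.

\bibitem{CN}
C.~Calude and A.~Nies.
Chaitin $\Omega$ numbers and strong reducibilities.
\emph{J. Univers. Comput. Sci.} 3 (1997), 1162--1166.

\bibitem{Ch75}
G.~Chaitin.
A theory of program size formally identical to information theory.
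\emph{J. ACM} 22 (1975), 329--340.

\bibitem{Ch87}
G.~Chaitin.
Incompleteness theorems for random reals.
\emph{Adv. in Appl. Math.} 8 (1987), 119--146.

\bibitem{DH}
R.~Downey and D.~Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{Fe}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, third edition.
Wiley, 1968.

\bibitem{FSW}
S.~Figueira, F.~Stephan and G.~Wu.
Randomness and universal machines.
\emph{J. Complexity} 22 (2006), 738--751.

\bibitem{KS}
A.~Ku\v{c}era and T.~Slaman.
Randomness and recursive enumerability.
\emph{SIAM J. Comput.} 31 (2001), 199--211.

\bibitem{We}
K.~Weihrauch.
\emph{Computable Analysis: An Introduction}. Springer, 2000.

\bibitem{YD}
L.~Yu and D.~Ding.
There is no $SW$-complete c.e.\ real.
\emph{J. Symbolic Logic} 69 (2004), 1163--1170.

\end{thebibliography}
\end{document}
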